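# The Reliability Function of Variable-Length Codes with Weak Noisy Stop Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optimal error exponent of variable-length stop-feedback codes when the feedback link is noisy and length is measured by the transmitter's average service time. Our results depend on the link only through $D_{\rm f}$, the largest relative entropy it can deliver per forward channel use. For the binary symmetric channel with capacity $C$ and cutoff rate $R_0$, and for every link with $D_{\rm f}\le (C-R_0)/2$, we determine the reliability function at all rates from the critical rate to capacity. It equals the sphere-packing exponent plus $D_{\rm f}$ up to a breakpoint, and an explicit constant times Forney's decision-feedback exponent beyond it. The first expression is exact for every discrete memoryless channel above its critical rate, provided that $D_{\rm f}$ is below an explicit rate-dependent threshold. For channels with positive transition probabilities, the exponent $C-R$ of noiseless stop feedback survives near capacity if and only if $D_{\rm f}\ge C$.

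## I. Introduction

In hybrid automatic repeat request (HARQ), the transmitter sends coded symbols until the receiver tells it to stop. If that instruction arrives without error, the resulting variable-length stop-feedback (VLSF) codes are far more reliable than block codes. At a rate $R$ close to the capacity $C$, their error exponent is at least $C-R$ [2], [3], whereas that of block codes is typically of order $(C-R)^2$.

In practice the instruction travels on a few noisy control symbols. Östman, Devassy, Durisi, and Ström [1] gave an achievability bound for this case and found numerically that much of the gain can disappear. They could not tell whether the loss is inherent or belongs to their scheme, and they left a tight converse as an open problem. This paper gives converses that are tight in the exponent, together with codes that meet them.

*Contributions:* Consider a binary symmetric channel (BSC) with crossover probability $p$ and a feedback link with $D_{\rm f}\le(C-R_0)/2$. We prove that the reliability function is

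$$
E(R)=\begin{cases}E_{\rm sp}(R)+D_{\rm f}, & R_{\rm cr}\le R\le R_*,\\[2pt] \sigma\,[E_{\rm sp}(R)+C-R], & R_*\le R<C,\end{cases}\tag{1}
$$

where $E_{\rm sp}$ is the sphere-packing exponent, $R_*$ is the rate at which the two expressions touch, and $\sigma\in(0,1/2]$ solves

$$
\log\bigl(p^{1-\sigma}+(1-p)^{1-\sigma}\bigr)-\sigma h(p)=D_{\rm f}.\tag{2}
$$

The bracket in (1) is Forney's exponent for noiseless decision feedback [2].

We extend the first line of (1) to every discrete memoryless channel (DMC). In that regime no other use of the feedback link does better than stop feedback. For DMCs with positive transition probabilities, we show that feedback noise forces the exponent below $C-R$ near capacity exactly when $D_{\rm f}<C$.

The optimal receiver does not wait until it has decoded. It repeatedly forecasts its final error probability and raises an alarm when the forecast becomes too large. A tree code with a decreasing rate makes the forecast informative early enough. The converse rests on a sphere-packing bound that remains valid after conditioning on what the receiver has already seen.

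*Prior Art:* Without feedback, the reliability function equals $E_{\rm sp}$ above the critical rate [4], [5]. With noiseless full feedback and variable length, it was found by Burnashev [6]; see [3], [7] for refinements. For noiseless stop feedback, achievable and random-coding exponents appear in [2], [8].

Fixed-length codes with noisy feedback are studied in [9], [10]. Draper and Sahai [11] attain Forney's exponent over any feedback link of positive capacity. They consider a stream of messages and measure decoding delay. Here, as in [1], the cost is the time until the transmitter irrevocably releases a packet. The delay between the two terminals' stopping times is the subject of [12].

The closest converse is that of Östman [13]. It is nonasymptotic, is evaluated numerically, and applies to receivers that acknowledge only after decoding. We know of no earlier exact reliability function at positive rates for the service-time model.

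Several ingredients are borrowed. Feeding back a predicted decoding outcome is the idea behind early HARQ [14]. We apply Gallager's bounding technique [4] to tree codes, as in [15], and use a rarely needed long retransmission, as in [16]. Appendix C combines Haroutunian's change of measure [17, Ch. 10] with a decoupling of the feedback link in the spirit of [10]. Appendix D adapts two devices from [5]: splitting a block into a list and its continuation, and the averaging argument of the Elias bound.

*Notation:* Logarithms are natural, $h$ is the binary entropy function, and $D(\cdot\|\cdot)$ is relative entropy. We write $W_x=W(\cdot|x)$ and $D(V\|W|P)=\sum_xP(x)D(V_x\|W_x)$. Channels and distributions applied to vectors denote products. "With high probability" (w.h.p.) means with probability tending to one.

## II. System Model

The forward channel is a DMC $W:\mathcal X\to\mathcal Y$ with capacity $C>0$. The feedback channel is an independent DMC $B$. A round consists of $n$ forward uses followed by $n_{\rm f}$ feedback uses. Both numbers stay fixed as the payload grows. Define

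$$
D_{\rm f}=\frac{n_{\rm f}}{n}\max_{u,u'}D(B_u\|B_{u'}),\tag{3}
$$

and let $(\mathrm s,\mathrm c)$, for "stop" and "continue", be a maximizing pair. We assume $0<D_{\rm f}<\infty$.

### A. Definition of a VLSF Code

**Definition 1.** Let the message $J$ be uniform on $\{1,\dots,M\}$. An $(\ell,M,\epsilon)$-VLSF code consists of:

- common randomness $U$, independent of $J$;
- an infinite codeword $x(U,m)$ for each message $m$;
- for each round $\nu$, a feedback input that is a function of $U$ and the forward outputs $Y^{\nu n}$;
- a service time $\tau\in\{0,n,2n,\dots\}$ with $\mathbb E[\tau]\le\ell$, where $\{\tau=\nu n\}$ is determined by $U$ and the feedback outputs of the first $\nu$ rounds;
- an estimate $\hat J=g(U,\tau,Y^\tau)$ with $\mathbb P[\hat J\ne J]\le\epsilon$.

The reliability function $E(R)$ is the supremum of $\liminf-\ell^{-1}\log\epsilon$ over sequences of codes with $\ell\to\infty$ and $\liminf\ell^{-1}\log M\ge R$. We define $E_{\rm fb}(R)\ge E(R)$ in the same way for unrestricted feedback codes. In these, both the forward inputs and the stopping rule may depend on the message and on all past feedback outputs.

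As in [1], the receiver knows when the transmitter has moved on. The schemes of [1, Def. 1] are special cases of Definition 1. We count time in forward channel uses; counting feedback uses as well multiplies rates and exponents by $n/(n+n_{\rm f})$. Our converses need no deadline, and our codes meet a deadline proportional to $\ell$.

### B. Error Exponents

For an input distribution $P$ with mutual information $I(P)$, let

$$
E_0(\rho,P)=-\log\sum_y g_\rho(y),\qquad g_\rho(y)=\Bigl(\sum_xP(x)W(y|x)^{\frac1{1+\rho}}\Bigr)^{1+\rho}.
$$

This function is concave in $\rho$, with value $0$ and slope $I(P)$ at $\rho=0$. Set $E_{\rm r}(R,P)=\max_{0\le\rho\le1}[E_0(\rho,P)-\rho R]$, $E_{\rm r}(R)=\max_PE_{\rm r}(R,P)$, and $R_0=\max_PE_0(1,P)$. The sphere-packing exponent is

$$
E_{\rm sp}(R)=\sup_{\rho\ge0}\max_P[E_0(\rho,P)-\rho R]=\max_P\min_{V:\,I(P,V)\le R}D(V\|W|P).
$$

Above the critical rate $R_{\rm cr}$, it coincides with the continuous function $E_{\rm r}$ [4], [17]. We also need

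$$
\Lambda(\rho,P)=\frac{\rho I(P)-E_0(\rho,P)}{1+\rho}\ge0,\qquad F(R,P)=I(P)-R+E_{\rm r}(R,P).\tag{4}
$$

For the BSC with $0<p<1/2$, let $\delta=\delta(R)\le1/2$ solve $R=\log2-h(\delta)$. Then $E_{\rm sp}(R)=D(\delta\|p)$, and $R_{\rm cr}$ corresponds to $\delta_{\rm cr}=\sqrt p/(\sqrt p+\sqrt{1-p})$. For uniform $P$ and $R_{\rm cr}\le R<C$,

$$
F(R,P)=E_{\rm sp}(R)+C-R=(\delta-p)\log\frac{1-p}{p}.\tag{5}
$$

## III. Main Results

We first reduce the problem to one about block codes without feedback. For a block code of length $N$, let $\hat J_N$ be the maximum-likelihood estimate, with a fixed rule for ties. The *forecast* at time $k$ is

$$
e_k=\mathbb P[\hat J_N\ne J\mid Y^k].
$$

Call $G$ a *conditional bound at* $(R,\alpha)$ if the following holds with $k=\lfloor\alpha N\rfloor$. For every sequence of block codes with $\liminf N^{-1}\log M>R$, and all sets $A\subseteq\mathcal Y^k$ with $\liminf\mathbb P[Y^k\in A]>0$,

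$$
\mathbb P[\hat J_N\ne J,\ Y^k\in A]\ge e^{-NG-o(N)}.
$$

**Lemma 1.**

(a) Suppose that there are block codes, possibly randomly drawn, with $\log M=NR+o(N)$ and the following property. For every $\theta\in[0,1]$ and $\eta>0$, the forecast at $k=\lfloor\theta N\rfloor$ satisfies w.h.p.
$$
e_k\le\exp\bigl(-NE+(N-k)D_{\rm f}+\eta N\bigr).\tag{6}
$$
Then $E(R)\ge E$.

(b) If $G$ is a conditional bound at $(R,\alpha)$, then $E(R')\le G+(1-\alpha)D_{\rm f}$ for all $R'>R$.

*Proof:* See Appendix A.

**Theorem 1 (Achievability).** Let $W$ be any DMC.

(a) If $0<R<I(P)$, $\rho\in(0,1]$, and $D_{\rm f}\le\Lambda(\rho,P)$, then
$$
E(R)\ge\frac{\rho}{1+\rho}F(R,P)-\Lambda(\rho,P)+D_{\rm f}.\tag{7}
$$

(b) For $0<R<C$, we have $E(R)\ge\min\{1,D_{\rm f}/C\}\,(C-R)$.

*Proof:* See Appendix B.

**Theorem 2 (Converse).**

(a) For every DMC and $0<R_1<R$, we have $E_{\rm fb}(R)\le E_{\rm sp}(R_1)+D_{\rm f}$.

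(b) For the BSC, if $p<\delta(R)<\delta'\le\delta_{\rm cr}$, then
$$
E(R)\le\frac{\delta(R)-p}{\delta'-p}\,\bigl[D(\delta'\|p)+D_{\rm f}\bigr].\tag{8}
$$

(c) Let $W$ have positive entries. Let a channel $V$ and an output distribution $Q_1$ satisfy $c:=\max_xD(V_x\|Q_1)<C$, and put $\kappa=\max_xD(V_x\|W_x)$. Then, as $R\uparrow C$,
$$
E(R)\le\frac{\kappa+D_{\rm f}}{\kappa+C-c}\,(C-R)+O\bigl((C-R)^2\bigr).\tag{9}
$$

*Proof:* See Appendices C, D, and E.

These bounds meet, which gives our main result.

**Theorem 3 (Reliability function).**

(a) For the BSC and $D_{\rm f}\le(C-R_0)/2$, the reliability function is given by (1) and (2), with
$$
\delta(R_*)=\frac{p^{1-\sigma}}{p^{1-\sigma}+(1-p)^{1-\sigma}}.
$$

(b) For any DMC and $R_{\rm cr}<R<C$, let $(\rho,P)$ attain $E_{\rm r}(R)$. Then $\Lambda(\rho,P)>0$, and whenever $D_{\rm f}\le\Lambda(\rho,P)$,
$$
E(R)=E_{\rm fb}(R)=E_{\rm sp}(R)+D_{\rm f}.
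$$

(c) Let $W$ have positive entries. If $D_{\rm f}\ge C$, then $E(R)\ge C-R$ for $0<R<C$. If $D_{\rm f}<C$, then $\limsup_{R\uparrow C}E(R)/(C-R)<1$.

(d) Suppose that $W$ has positive entries and is symmetric in Gallager's sense [4], and that $D_{\rm f}\le(C-R_0)/2$. Let $\rho\in(0,1]$ solve $\Lambda(\rho,P)=D_{\rm f}$ for uniform $P$. Then
$$
E(R)=\frac{\rho}{1+\rho}(C-R)+O\bigl((C-R)^2\bigr).
$$

*Proof:* We begin with (b). Since $E_{\rm r}(R)>0$, we have $\rho>0$ and $R<I(P)$. Since $E_{\rm sp}(R)=E_{\rm r}(R)$, the slope of $E_0(\cdot,P)$ at $\rho$ is $R$. Concavity then gives $E_0(\rho,P)<\rho I(P)$, so $\Lambda>0$. For this pair $F=(1+\rho)(I-R-\Lambda)$, and the right side of (7) equals $E_0(\rho,P)-\rho R+D_{\rm f}$. Theorem 2(a) with $R_1\uparrow R$ matches it.

For (a), take $P$ uniform, $s=\rho/(1+\rho)$, and $d_s=p^{1-s}/(p^{1-s}+(1-p)^{1-s})$. Direct computation gives

$$
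\Lambda=\log\bigl(p^{1-s}+(1-p)^{1-s}\bigr)-sh(p)=s(d_s-p)\log\frac{1-p}{p}-D(d_s\|p).\tag{10}
$$

This increases strictly from $0$ to $(C-R_0)/2$ on $0\le s\le1/2$. The parameter $\rho$ attains $E_{\rm r}(R)$ when $\delta(R)=d_s$. For $R_{\rm cr}\le R\le R_*$ this means $s\ge\sigma$, so the argument for (b) applies. For $R>R_*$, use (7) with $s=\sigma$ and (8) with $\delta'=d_\sigma$. By (5) and (10), both bounds equal $\sigma F$.

Part (c) follows from Theorem 1(b) and from (9) with all rows of $V$ equal to $Q_1$, so that $c=0$.

For (d), $\rho$ exists because $\Lambda(0,P)=0$ and $\Lambda(1,P)=(C-R_0)/2$. The lower bound follows from (7). For the upper bound take $Q_1\propto g_\rho$ and $V(y|x)\propto W(y|x)^{1/(1+\rho)}Q_1(y)^{\rho/(1+\rho)}$. By symmetry, the normalizing constant and both divergences are independent of $x$, and $\log(V/W)+\rho\log(V/Q_1)=E_0(\rho,P)$. Hence $\kappa+\rho c=\rho C-(1+\rho)D_{\rm f}$. Thus $c<C$, and the ratio in (9) is $\rho/(1+\rho)$. ∎

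The two lines of (1) have a simple interpretation. An alarm raised at time $k$ is missed with probability about $e^{-(N-k)D_{\rm f}}$. To raise it early, the receiver must be able to check its progress, and this requires sending below capacity. For $R\le R_*$ there is enough spare capacity to do so from the start. For $R>R_*$ there is enough only in a final portion of the transmission.

## IV. Numerical Results

Let both channels be BSCs with crossover probability $0.11$. In nats, $C=0.347$, $R_{\rm cr}=0.120$, and $D_{\rm f}=1.631\,n_{\rm f}/n$. Theorem 3(a) covers feedback overheads $n_{\rm f}/n$ up to about $4.3\%$. By Theorem 3(c), retaining the exponent $C-R$ near capacity takes an overhead of about $21\%$.

At $R=0.9C$, block codes have exponent $0.0015$, and Forney's noiseless exponent is $0.036$. The table evaluates (1) at this rate.

| $n_{\rm f}/n$ | $D_{\rm f}$ | $\sigma$ | $R_*$ | $E(R)$ | Upper bound with late signaling |
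|---|---|---|---|---|---|
| $1/100$ | 0.016 | 0.26 | 0.230 | 0.0093 | 0.0031 |
| $1/25$ | 0.065 | 0.49 | 0.126 | 0.0175 | 0.0080 |

The last column concerns receivers whose feedback input is constant before time $\ell R/C$, the earliest time at which reliable decoding is possible. Their exponent is at most $E_{\rm sp}(R)+(1-R/C)D_{\rm f}$ (see the end of Appendix C). Signaling before decoding is therefore necessary to attain $E(R)$.

## V. Conclusion

We have determined the reliability function of noisy stop feedback for the BSC above the critical rate, for all links with $D_{\rm f}\le(C-R_0)/2$. We have also determined it for every DMC in an explicit region of rates and link qualities. Near capacity, on channels with positive transition probabilities, a loss of the kind observed in [1] is inherent whenever $D_{\rm f}<C$.

The results are asymptotic and assume a fixed round structure. They do not give the exact exponent for stronger links or below the critical rate. They also leave open whether unrestricted feedback improves on the second line of (1).

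## Appendix A: Proof of Lemma 1

*Part (a).* Fix an integer $K$ and $\eta>0$. Let $N$ be a multiple of $Kn$ and put $k_j=jN/K$. Choose a realization of the code for which (6) holds w.h.p. at all of $k_0,\dots,k_{K-1}$. Since $e_0$ is then deterministic, it satisfies (6) for large $N$.

Segment $j$ consists of the rounds between times $k_{j-1}$ and $k_j$. Throughout segment $j$, the receiver sends $\mathrm s$ if (6) held at $k_0,\dots,k_{j-1}$, and $\mathrm c$ otherwise. By Stein's lemma, there is a test that a segment of $\mathrm s$ passes w.h.p. and that a segment of $\mathrm c$ passes with probability at most $e^{-(N/K)(D_{\rm f}-\eta)}$.

If all segments pass, the transmitter stops at time $N$ and the receiver outputs $\hat J_N$. Otherwise the transmitter sends the message with a fresh block code of length $LN$. By the random-coding bound, a constant $L$ makes that code's error probability at most $e^{-NE}$. All segments pass w.h.p., so $\mathbb E[\tau]=N+o(N)$.

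If $\mathrm s$ is sent in exactly $j\ge1$ segments, then (6) held at $k_{j-1}$, and stopping requires $K-j$ segments of $\mathrm c$ to pass. Therefore

$$
\mathbb P[\hat J\ne J,\tau=N]\le\sum_{j=1}^Ke^{-NE+(N-k_{j-1})D_{\rm f}+\eta N}\,e^{-(N-k_j)(D_{\rm f}-\eta)}\le Ke^{-N(E-D_{\rm f}/K-2\eta)}.
$$

Let $K\to\infty$ and $\eta\to0$.

*Part (b).* Take a sequence of VLSF codes of rate $R'$. Fix $\eta>0$ with $R'/(1+\eta)>R$, and put $N=n\lceil(1+\eta)\ell/n\rceil$. Markov's inequality gives $\mathbb P[\tau\le N]\ge4\beta$, where $4\beta=\eta/(1+\eta)$.

The values of $U$ with $\mathbb P[\tau\le N|U]\ge2\beta$ have probability at least $2\beta$. Those with conditional error probability above $\epsilon/\beta$ have probability at most $\beta$. Fix a value in the first set and outside the second. Run both channels up to time $N$ as if the transmitter never stopped.

Let $\phi(y^N)=\mathbb P[\tau\le N|Y^N=y^N]$. Given $Y^N$, the feedback outputs are independent of $J$. Hence

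$$
\epsilon/\beta\ge\mathbb E[\phi(Y^N)\,e_N].
$$

Let $A$ consist of the prefixes $y^k$ that have a continuation $\tilde y^N$ with $\phi(\tilde y^N)\ge\beta$. Since $\mathbb E[\phi]\ge2\beta$, we have $\mathbb P[Y^k\in A]\ge\beta$.

Let $y^N$ be any other continuation of such a prefix. The feedback output laws given $\tilde y^N$ and $y^N$ are product measures that differ only in rounds ending after time $k$. Under the first, their log-likelihood ratio has mean at most $(N-k)D_{\rm f}+O(1)$ and variance $O(N)$. Chebyshev's inequality gives $\phi(y^N)\ge(\beta/2)e^{-(N-k)D_{\rm f}-N^{2/3}}$ for large $N$. Thus

$$
\epsilon\ge e^{-(N-k)D_{\rm f}-o(N)}\,\mathbb P[\hat J_N\ne J,\ Y^k\in A].
$$

Apply the conditional bound and let $\eta\to0$. ∎

## Appendix B: Proof of Theorem 1

We verify (6), starting with part (a). Omit $P$ from the notation. Put $s=\rho/(1+\rho)$, and let $\rho_0$ attain $E_{\rm r}(R,P)$. By (4),

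$$
(1+r)\bigl(I-R-\Lambda(r)\bigr)\le F\quad\text{for }r\in[0,1],\text{ with equality at }r=\rho_0.\tag{11}
$$

Set $\gamma=(1-s)F+\Lambda(\rho)-D_{\rm f}$. The target exponent in (7) is $E=F-\gamma$. We have $\gamma>0$, and (11) gives $\gamma+D_{\rm f}\ge I-R$.

*The code.* For $\theta\in[0,1]$, define

$$
\omega(\theta)=\min\{I-R,\ \gamma+(1-\theta)D_{\rm f},\ (1-\theta)I\},\qquad f(\theta)=R-(1-\theta)I+\omega(\theta).
$$

Then $f(0)=0$ and $f(1)=R$. The possible slopes of $f$ are $I$, $I-D_{\rm f}>0$, and $0$.

Let $b_i=\lceil Nf(i/N)/\log2\rceil$ and $S_i=b_i\log2$. Messages are strings of $b_N$ bits. For each time $i$ and each string of $b_i$ bits, draw a label independently from $P$. The $i$th symbol of a codeword is the label of the first $b_i$ bits of its message. Define

$$
\Omega_v=(N-v)I-(S_N-S_v)=N\omega(v/N)+O(1),\qquad\Psi_v(r)=(N-v)E_0(r)-r(S_N-S_v).
$$

These satisfy $\Omega_v+\Psi_v(r)=(1+r)[\Omega_v-(N-v)\Lambda(r)]$.

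Call $v$ a *branching time* if $b_v<b_N$. At such a time, one of the first two terms attains the minimum defining $\omega(v/N)$. Put $r_v=\rho_0$ if the first does, and $r_v=\rho$ otherwise. Using (11) in the first case and $D_{\rm f}\le\Lambda(\rho)$ in the second, we get

$$
\Omega_v+\Psi_v(r_v)\ge NF-O(1).\tag{12}
$$

The definition of $\omega$ also gives, for every $k$,

$$
NF-\Omega_k\ge NE-(N-k)D_{\rm f}-O(1).\tag{13}
$$

*Decomposition of the forecast.* Fix $k$. Condition on $J=m_0$, on its first $k$ symbols $x^k$, and on $Y^k=y^k$. All other labels remain independent with law $P$. Expectations below are over those labels.

Write $Q=PW=g_0$. The mean of $\log[W(Y|X)/g_r(Y)]$ is $I+E_0(r)+D(Q\|e^{E_0(r)}g_r)\ge I+E_0(r)$. By Hoeffding's inequality, w.h.p.

$$
\prod_{v<i\le v'}\frac{g_r(y_i)}{W(y_i|x_i)}\le e^{-(v'-v)(I+E_0(r))+N^{2/3}}\tag{14}
$$

for all $0\le v\le v'\le k$ and $r\in\{0,\rho_0,\rho\}$. Assume (14) from now on.

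Let $v(m,m')$ be the largest $v\le N$ for which $m$ and $m'$ share their first $b_v$ bits. For $m\ne m'$ this is a branching time. Partition the messages into the classes

$$
\mathcal B_v=\{m:\min(v(m_0,m),k)=v\},\qquad 0\le v\le k,
$$

ignoring empty classes. We have $|\mathcal B_v|\le e^{S_N-S_v}$, with equality for $v=k$. After time $v$, codewords in $\mathcal B_v$ use labels on which we have not conditioned. Different classes use disjoint sets of such labels.

For a continuation $y_{k+1}^N$, put $L_m=W(y^N|x(m))$ and $L_v^*=\max_{m\in\mathcal B_v}L_m$. Then

$$
e_k=\frac{\sum_{y_{k+1}^N}\bigl(\sum_mL_m-\max_mL_m\bigr)}{\sum_mW(y^k|x^k(m))}.
$$

The class $\mathcal B_k$ contributes $Z=e^{S_N-S_k}W(y^k|x^k)$ to the denominator. Hence

$$
e_k\le\frac1Z\sum_{y_{k+1}^N}\Bigl[\sum_v\Bigl(\sum_{m\in\mathcal B_v}L_m-L_v^*\Bigr)+\sum_{v<v'}\min\{L_v^*,L_{v'}^*\}\Bigr].\tag{15}
$$

*Terms within a class.* Every $m\in\mathcal B_v$ that is counted in the first sum has a rival $m'\in\mathcal B_v$ with $L_{m'}\ge L_m$. Group the rivals by $j=v(m,m')\ge v$, and put $r=r_j$. There are at most $e^{S_N-S_j}$ of them, and after time $j$ their labels are independent of those of $m$. Bound the conditional probability that one of them is at least as likely as $m$ by

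$$
\Bigl(\sum_{m'}\mathbb E\bigl[(L_{m'}/L_m)^{1/(1+r)}\mid x(m)\bigr]\Bigr)^r.
$$

The expected contribution of the pair $(m,j)$ is then at most

$$
e^{r(S_N-S_j)}\,W(y^v|x^v)\prod_{v<i\le j}Q(y_i)\prod_{i>j}g_r(y_i).
$$

Sum over $m\in\mathcal B_v$ and $y_{k+1}^N$, use (14) for the indices $i\le k$, and divide by $Z$. The result is at most

$$
\exp\bigl(\Omega_k-\Omega_v-\Psi_j(r_j)+2N^{2/3}\bigr).
$$

Since $\Omega_v\ge\Omega_j-O(1)$, inequality (12) bounds this by $e^{-NF+\Omega_k+o(N)}$.

*Terms between classes.* Let $q_r(y_{k+1}^N)=\prod_{i>k}e^{E_0(r)}g_r(y_i)$, which is a probability distribution. For $r\in\{\rho_0,\rho\}$ and $0<\lambda\le1/(1+r)$, Jensen's inequality and (14) give

$$
\mathbb E[(L_v^*)^\lambda]\le\Bigl(\sum_{m\in\mathcal B_v}\mathbb E\bigl[L_m^{1/(1+r)}\bigr]\Bigr)^{(1+r)\lambda}\le\Bigl(Z\,e^{\Omega_k-\Omega_v-\Psi_v(r)+N^{2/3}}q_r(y_{k+1}^N)\Bigr)^\lambda.\tag{16}
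$$

We combine this with three facts: $\min\{a,b\}\le a^\lambda b^{1-\lambda}$, distinct classes are independent, and $\sum q_r^\lambda q_{r'}^{1-\lambda}\le1$.

If $v$ and $v'$ are both branching times, take $\lambda=1/2$ and the parameters $r_v$ and $r_{v'}$. By (12), the expected contribution to (15) is at most $e^{-NF+\Omega_k+o(N)}$.

Otherwise $v$ is a branching time, $v'=k$, and $S_k=S_N$. Apply (16) to $v$ with $(\lambda,r)=(s,r_v)$, which is allowed because $s\le1/2$. Apply it to $k$ with $(\lambda,r)=(1-s,\rho)$. Since $\Omega_k=(N-k)I$, the expected contribution is at most $e^{-T+o(N)}$, where

$$
T=s\,[NF-(N-k)I]+(1-s)(N-k)E_0(\rho)=sNF-(N-k)\Lambda(\rho).
$$

This equals $NE-(N-k)D_{\rm f}+k(\Lambda(\rho)-D_{\rm f})$, which is at least $NE-(N-k)D_{\rm f}$.

There are $O(N^2)$ contributions in all. By (13), the conditional mean of $e_k$ is at most $e^{-NE+(N-k)D_{\rm f}+o(N)}$. Markov's inequality gives (6), and Lemma 1(a) proves part (a).

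For part (b), draw all codeword symbols independently from a capacity-achieving distribution. We have

$$
e_k\le1-\max_m\mathbb P[J=m|Y^k]\le\sum_{m\ne J}\frac{W(Y^k|x^k(m))}{W(Y^k|x^k(J))}.
$$

Given the transmitted codeword and $Y^k$, the last sum has mean at most $MQ(Y^k)/W(Y^k|x^k(J))$. This is $e^{NR-kC+o(N)}$ w.h.p. Put $\mu=\min\{1,D_{\rm f}/C\}$. Since $e_k\le e_k^\mu$, w.h.p.

$$
e_k\le\exp\bigl(-N\mu(C-R)+(N-k)\mu C+o(N)\bigr).
$$

As $\mu C\le D_{\rm f}$, this gives (6) with $E=\mu(C-R)$. ∎

## Appendix C: Proof of Theorem 2(a)

We use a standard strong-converse inequality. Suppose that $Y$ has law $\mu(\cdot|X)$ given $(J,X)$, and that $\nu$ is a fixed distribution. If $\mathcal L(Y)$ is a list of at most $L$ messages, then

$$
\mathbb P[J\in\mathcal L(Y),\ \mu(Y|X)\le T\nu(Y)]\le LT/M.\tag{17}
$$

This follows by replacing $\mu$ with $T\nu$ in the sum that defines the probability.

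Assume $E_{\rm sp}(R_1)<\infty$, and take a sequence of unrestricted feedback codes of rate $R$. Choose $\eta>0$ and $R_2$ with $R_1<R_2<R/(1+\eta)$. Put $N=n\lceil(1+\eta)\ell/n\rceil$. After stopping, let the transmitter send a fixed symbol until time $N$. Let $\hat P$ be the type of $X^N$.

We have $\mathbb P[\tau\le N]\ge\eta/(1+\eta)$. By compactness, there is a $P$ such that $\limsup\mathbb P[\tau\le N,\hat P\in\mathcal O]>0$ for every neighborhood $\mathcal O$ of $P$. By the definition of $E_{\rm sp}$, we can choose a channel $V\ll W$, a positive output distribution $Q$, and such a neighborhood, so that

$$
D(V\|Q|P')<R_2,\qquad D(V\|W|P')<E_{\rm sp}(R_1)+\eta\qquad\text{for all }P'\in\mathcal O.
$$

Add to the system a second output $\tilde Y_i\sim W(\cdot|X_i)$ with independent noise. Under $\mathbb P$ it plays no role. Define a measure $\mathbb Q$ by two changes: $Y_i\sim V(\cdot|X_i)$, and the feedback inputs are computed from $\tilde Y$ instead of $Y$. Under $\mathbb Q$, the variables $(U,J,X^N,\tau)$ have their original law. Given them, $Y^N$ is the output of the memoryless channel $V$.

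On $\{\tau\le N\}$, the estimate $\hat J$ lies in a list of at most $N+1$ messages determined by $(U,Y^N)$. So (17) and Chebyshev's inequality give

$$
\mathbb Q[\hat J=J,\ \tau\le N,\ \hat P\in\mathcal O]\to0.
$$

The logarithm of $d\mathbb Q/d\mathbb P$ is a sum of bounded terms, one for each use of either channel. Given the past, a forward term has $\mathbb Q$-mean $D(V_{X_i}\|W_{X_i})$. A feedback term has mean at most $\max_{u,u'}D(B_u\|B_{u'})$. By Azuma's inequality, the sum is at most $ND(V\|W|\hat P)+ND_{\rm f}+N^{2/3}$ w.h.p. under $\mathbb Q$. Along a subsequence, therefore,

$$
\epsilon\ge\exp\bigl(-N[E_{\rm sp}(R_1)+\eta+D_{\rm f}]-o(N)\bigr).
$$

Let $\eta\to0$. ∎

If the feedback input is constant before time $\theta\ell$, the corresponding feedback terms vanish. The same proof then gives the bound $E_{\rm sp}(R_1)+(1-\theta)D_{\rm f}$, which was used in Section IV.

## Appendix D: Proof of Theorem 2(b)

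Use the alphabet $\{\pm1\}$, and write $\bar x=1-x$ for real $x$. Fix $p<\delta<\delta'\le\delta_{\rm cr}$ and $R=\log2-h(\delta)$. Define $\alpha\in(0,1)$ by

$$
\alpha p+\bar\alpha\delta'=\delta.
$$

We show that $\bar\alpha D(\delta'\|p)$ is a conditional bound at $(R,\alpha)$. Lemma 1(b), applied at rates increasing to the given one, then yields (8) by continuity.

Set

$$
a=1-2p,\quad b=1-2\delta,\quad t=\sqrt{b/a},\quad q=\frac{1-t}2,\quad r=\frac{1-at}2.
$$

For $d\in[p,\delta]$, let $\pi_d$ be the joint law of two bits that have means $r$ and $q$ and differ with probability $d$. Its four masses are $(d\pm tp)/2$ and $(\bar d\pm t\bar p)/2$. At $d=\delta$ the bits are independent. The masses are positive at both endpoints, and hence throughout. Let

$$
\Gamma(d)=h(r)+h(q)-H(\pi_d)
$$

be the mutual information between the two bits, so that $\Gamma(\delta)=0$.

For a code of length $k$, let $\mathcal N(y,i)$ count the messages whose codeword is at Hamming distance $i$ from $y$. The first lemma finds many codewords near a typical output of an arbitrary code.

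**Lemma 2.** Fix $\eta>0$. Let $Y$ be the output of any code of length $k$ with $M$ messages, and suppose $\mathbb P[Y\in A]\ge\eta$. Then there is a set $A'\subseteq A$ with $\mathbb P[Y\in A']\ge e^{-o(k)}$ and the following property. For each $y\in A'$ there are $d\in[p,\delta]$ and an integer $i=kd+o(k)$ such that

$$
\mathcal N(y,i)\ge M2^{-k}\exp\bigl(k[h(d)+\Gamma(d)]-o(k)\bigr).\tag{18}
$$

The $o(k)$ terms are uniform in the code, $A$, and $y$.

*Proof:* Pass $Y$ through a BSC with crossover probability $q$ to obtain $Z$. The channel from the codeword to $Z$ is a BSC with crossover probability $r$. Let $(J',Y')$ be a copy of $(J,Y)$ that is conditionally independent of it given $Z$. Let $X$ and $X'$ be the codewords of $J$ and $J'$, and put $\xi=X-atZ$ and $\xi'=X'-atZ$.

Let $\mathcal A$ be the event $\{Y\in A,\ Y'\in A\}$. Conditional independence gives $\mathbb P[\mathcal A]\ge\eta^2$ and

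$$
\mathbb E\bigl[\mathbb 1_{\mathcal A}\langle\xi,\xi'\rangle\bigr]=\mathbb E\,\bigl\|\mathbb E[\mathbb 1\{Y\in A\}\,\xi\mid Z]\bigr\|^2\ge0.
$$

Since $\langle\xi,\xi'\rangle\le4k$, it follows that

$$
\mathbb P[Y\in A,\ \langle\xi,\xi'\rangle\ge-1]\ge\frac{\eta^2}{4k+1}.\tag{19}
$$

Given $(J,J',Z)$, the coordinates of $Y$ are independent, with means

$$
\frac{aX_i+tZ_i}{1+atX_iZ_i}=tZ_i+\frac{a-b}{1-a^2t^2}\,\xi_i.
$$

Write $\approx$ for equality up to $O(k^{2/3})$. By Hoeffding's inequality, the following relations hold outside an event of probability $e^{-\Omega(k^{1/3})}$:

$$
\langle X,Z\rangle\approx\langle X',Z\rangle\approx kat,\qquad\langle Y,Z\rangle\approx kt,\qquad\langle X',Y\rangle\approx kb+\frac{a-b}{1-a^2t^2}\langle\xi',\xi\rangle.
$$

The last relation uses $at^2=b$ and $\langle Z,\xi\rangle\approx0$. The first also gives $\|\xi\|^2\approx\|\xi'\|^2\approx k(1-a^2t^2)$. In addition, $P_Z(Z)\ge2^{-k}e^{-k^{2/3}}$ outside an event of probability at most $e^{-k^{2/3}}$.

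These exceptional events are negligible compared with (19). On the remainder of the event in (19), the bound $\langle\xi,\xi'\rangle\ge-1$ and the Cauchy–Schwarz inequality place $\langle X',Y\rangle$ within $O(k^{2/3})$ of $[kb,ka]$.

Call $(m,z)$ *good for* $y$ if all of the following hold:

- $P_Z(z)\ge2^{-k}e^{-k^{2/3}}$;
- $\langle x(m),z\rangle\approx kat$ and $\langle y,z\rangle\approx kt$;
- $\langle x(m),y\rangle$ lies within $O(k^{2/3})$ of $[kb,ka]$.

We have shown that, with probability at least $c_0/k$ for a constant $c_0>0$, the output $Y$ lies in $A$ and $(J',Z)$ is good for it. Let $A'$ consist of those $y\in A$ for which $(J',Z)$ is good with conditional probability at least $c_0/(2k)$. Then $\mathbb P[Y\in A']\ge c_0/(2k)$.

Each good pair satisfies

$$
\mathbb P[J'=m,Z=z\mid Y=y]=P_{Z|Y}(z|y)\,\frac{P_{Z|J}(z|m)}{M\,P_Z(z)}\le\frac{2^k}{M}\,e^{-k[h(q)+h(r)]+o(k)}.
$$

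So every $y\in A'$ has at least $M2^{-k}e^{k[h(q)+h(r)]-o(k)}$ good pairs.

A fraction at least $(k+1)^{-4}$ of them share one joint type of the sequence $(x_j(m)z_j,\ y_jz_j)_{j\le k}$. Reading signs as bits, this type is within $o(1)$ of some $\pi_d$ with $d\in[p,\delta]$. It fixes the distance $i=kd+o(k)$ between $x(m)$ and $y$. For fixed $m$ and $y$, the product of the two entries is known in every position. Hence at most $e^{k[H(\pi_d)-h(d)]+o(k)}$ vectors $z$ produce this type. Dividing the number of pairs by this quantity gives (18). ∎

The second lemma shows that the surplus $\Gamma(d)$ compensates for $d$ being smaller than $\delta$.

**Lemma 3.** For $d\in[p,\delta]$, define $d'\in[\delta,\delta']$ by $\alpha d+\bar\alpha d'=\delta$. Then

$$
\alpha[h(d)+\Gamma(d)]+\bar\alpha h(d')\ge h(\delta).\tag{20}
$$

*Proof:* Equality holds at $d=\delta$. Put $u(d)=1-t^2p^2/d^2$ and $v(d)=1-t^2\bar p^2/\bar d^2$, both of which are positive. The derivative of the left side of (20) with respect to $d$ is

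$$
\alpha\Bigl[\frac12\log\frac{u(d)}{v(d)}-\log\frac{1-d'}{d'}\Bigr].
$$

We show that it is nonpositive. Since $u$ is increasing, it suffices to prove

$$
\Bigl(\frac{d'}{1-d'}\Bigr)^2\le\frac{v(d)}{u(\delta)}.\tag{21}
$$

The left side is convex in $d$ and the right side is concave, so only the endpoints need checking.

At $d=\delta$, equality holds in (21) because $\bar\delta^2-\delta^2=b=t^2(\bar p^2-p^2)$. At $d=p$, we have $d'=\delta'$. Using $1-t^2=2(\delta-p)/a$ and $\delta^2-t^2p^2=(\delta-p)(p+a\delta)/a$, we obtain

$$
\frac{v(p)}{u(\delta)}=\frac{2\delta^2}{p+a\delta}\ge\frac{p}{1-p}\ge\Bigl(\frac{\delta'}{1-\delta'}\Bigr)^2.
$$

The first inequality holds because its left side increases with $\delta$ and equals $p/(1-p)$ at $\delta=p$. The second is the hypothesis $\delta'\le\delta_{\rm cr}$. ∎

We can now prove the conditional bound. Let $k=\lfloor\alpha N\rfloor$ and $k'=N-k$. Suppose that $\log M\ge N(R+\eta)$ and $\mathbb P[Y^k\in A]\ge2\eta$ for a fixed $\eta>0$. Let $\mathcal N$ refer to the first $k$ symbols of the codewords.

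Fix a prefix $y$ and integers $i$ and $j$. There are $\mathcal N(y,i)\binom{k'}{j}$ pairs of a message and a continuation of $y$ with $i$ channel errors in the prefix and $j$ in the continuation. These pairs are equally likely. At most $2^{k'}$ of them are decoded correctly, because each continuation is decoded to one message. Hence

$$
\mathcal N(y,i)\binom{k'}{j}\ge2^{k'+1}\quad\Longrightarrow\quad\text{at least half of these pairs are decoding errors.}\tag{22}
$$

Put

$$
j_0=\lfloor k'\delta'\rfloor,\qquad T=2^{k'+1}\Big/\binom{k'}{j_0},\qquad\Xi=\frac TM\,e^{-kh(p)+N^{3/4}},
$$

and let $A_1=\{y\in A:P_{Y^k}(y)\le\Xi\}$. One of the following two cases holds.

*Case 1: $\mathbb P[Y^k\in A\setminus A_1]\ge\eta$.* Let $i$ be the actual number of channel errors in the prefix. Then $|i-kp|\le N^{2/3}$ w.h.p. Given $Y^k=y\in A\setminus A_1$, the probability that $i$ is in this range and $\mathcal N(y,i)<T$ is at most

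$$
(k+1)\,\frac{T}{M\Xi}\,e^{-kh(p)+O(N^{2/3})}\to0.
$$

So, for large $N$, with probability at least $\eta/2$ we have both $Y^k\in A$ and $\mathcal N(Y^k,i)\ge T$. By (22) with $j=j_0$,

$$
\mathbb P[\hat J_N\ne J,\ Y^k\in A]\ge\frac\eta4\binom{k'}{j_0}p^{j_0}\bar p^{\,k'-j_0}=e^{-k'D(\delta'\|p)-o(N)}.
$$

*Case 2: $\mathbb P[Y^k\in A_1]\ge\eta$.* Lemma 2 gives a set $A'\subseteq A_1$ with $|A'|\ge e^{-o(N)}/\Xi$. For $y\in A'$, take $d$ and $i$ from that lemma, and set $j=\lfloor k'd'\rfloor$ with $d'$ as in Lemma 3. Then $i+j=N\delta+o(N)$. By (18) and (20),

$$
\mathcal N(y,i)\binom{k'}{j}\ge M2^{-k}e^{Nh(\delta)-o(N)}\ge2^{k'}e^{\eta N-o(N)}\ge2^{k'+1}.
$$

By (22), each $y\in A'$ accounts for at least $2^{k'}$ pairs in error. Each such pair has probability $M^{-1}p^{N\delta}\bar p^{\,N\bar\delta}e^{o(N)}$. Therefore

$$
\mathbb P[\hat J_N\ne J,\ Y^k\in A]\ge\frac{2^{k'}}{M\Xi}\,p^{N\delta}\bar p^{\,N\bar\delta}e^{-o(N)}=e^{kh(p)+k'h(\delta')-o(N)}\,p^{N\delta}\bar p^{\,N\bar\delta}.
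$$

Since $N\delta=kp+k'\delta'+O(1)$, this is again $e^{-k'D(\delta'\|p)-o(N)}$. ∎

## Appendix E: Proof of Theorem 2(c)

Let $Q$ be the capacity-achieving output distribution, so that $D(W_x\|Q)\le C$ for all $x$. Put

$$
w=\min_{x,y}W(y|x),\qquad\Delta=C-R,\qquad1-\alpha=\frac{\Delta}{\kappa+C-c},\qquad q=\frac{4\Delta}{C}.
$$

Take $\Delta$ small enough that $\alpha\ge1/2$ and $q<1$. We show that $(1-\alpha)\kappa+2q^2/w$ is a conditional bound at $(R,\alpha)$. Lemma 1(b) and continuity then give (9).

Let $k$, $k'$, $M$, $A$, and $\eta$ be as in the last part of Appendix D. Put $A_1=\{y\in A:P_{Y^k}(y)\le e^{k'\kappa}Q(y)\}$.

*Case 1: $\mathbb P[Y^k\in A\setminus A_1]\ge\eta$.* Define $\mathbb Q$ by replacing $W$ with $V$ in the last $k'$ uses. By Chebyshev's inequality, w.h.p. under $\mathbb Q$,

$$
W(Y^k|X^k)\,V(Y_{k+1}^N|X_{k+1}^N)\le e^{kC+k'c+N^{2/3}}\,Q(Y^k)\,Q_1(Y_{k+1}^N).
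$$

On $A\setminus A_1$, the right side is at most $e^{NR+o(N)}P_{Y^k}(Y^k)Q_1(Y_{k+1}^N)$, because $kC+k'(c-\kappa)=NR+O(1)$. By (17),

$$
\mathbb Q[\hat J_N\ne J,\ Y^k\in A]\ge\eta-o(1).
$$

Also, $\log(d\mathbb Q/d\mathbb P)\le k'\kappa+N^{2/3}$ w.h.p. under $\mathbb Q$. The same event therefore has $\mathbb P$-probability at least $e^{-k'\kappa-o(N)}$.

*Case 2: $\mathbb P[Y^k\in A_1]\ge\eta$.* Let $S$ contain each index in $\{1,\dots,k\}$ independently with probability $q$, and let $S'=\{1,\dots,k\}\setminus S$. Define $\mathbb Q$ by transmitting over $W$ and then replacing $Y_S$ with a fresh sample from $P_{Y_S|Y_{S'}}$. This leaves the law of $Y^k$ unchanged. The following three events hold w.h.p. under $\mathbb Q$.

1. The decoder errs. Its input is a randomized function of $S$ and the $N-|S|$ untouched outputs. Since $(N-|S|)C\le N(R-\Delta)+o(N)$ w.h.p., this follows from (17) with reference distribution $Q$.
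2. $P_{Y_{S'}}(Y_{S'})\ge e^{-N^{2/3}}Q(Y_{S'})$. The complement has probability at most $e^{-N^{2/3}}$.
3. $\sum_{i\le k}\bigl(Q(Y_i)/W(Y_i|X_i)-1\bigr)\le2qN/w$. Given $(J,S)$, the terms with $i\notin S$ are independent, bounded, and centered. The remaining terms are at most $1/w$ each, and $|S|\le qN$ w.h.p.

The intersection of these events with $\{Y^k\in A_1\}$ has $\mathbb Q$-probability at least $\eta/2$ for large $N$. On it, $P_{Y_S|Y_{S'}}(y_S|y_{S'})\le e^{k'\kappa+N^{2/3}}Q(y_S)$. Summing over $S$, the $\mathbb Q$-mass that this intersection assigns to a pair $(m,y^N)$ is at most

$$
\frac{W(y^N|x(m))}{M}\,e^{k'\kappa+N^{2/3}}\prod_{i\le k}\Bigl(1-q+\frac{qQ(y_i)}{W(y_i|x_i(m))}\Bigr)\le\frac{W(y^N|x(m))}{M}\,e^{k'\kappa+N^{2/3}+2q^2N/w}.
$$

The last step uses $1+z\le e^z$ and the third event. Every pair that occurs is a decoding error with $y^k\in A$. Summing over these pairs gives

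$$
\mathbb P[\hat J_N\ne J,\ Y^k\in A]\ge\frac\eta2\,e^{-k'\kappa-2q^2N/w-N^{2/3}},
$$

which proves the conditional bound. ∎
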